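\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsfonts,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newcommand{\B}{\mathcal{B}_2(\tfrac14)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{On largeness and parity of the first eigenvalue in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mondal's theorem that the closed hyperbolic surfaces of genus two with $\lambda_1>\frac14$ form an unbounded set which disconnects the moduli space. The complement of this set splits in two according to whether the first eigenfunction is even or odd under the hyperelliptic involution.
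\end{abstract}

\maketitle

\section*{Introduction}
By a hyperbolic surface we mean a finite area quotient $S=\mathbb H/\Gamma$, where $\Gamma\subset\mathrm{PSL}(2,\mathbb R)$ is discrete and torsion free. We write $\Delta$ for its Laplacian and $\lambda_1(S)$ for the least positive number in the spectrum of $-\Delta$. For closed $S$ this spectrum is a sequence of eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, and those in $(0,\frac14]$ are called \emph{small}. The moduli space of surfaces of genus $g$ with $n$ labelled punctures is $\M_{g,n}$, and $\M_g=\M_{g,0}$. A subset is \emph{unbounded} if no compact set contains it.

Selberg \cite{Se} conjectured that $\lambda_1\ge\frac14$ for congruence surfaces, and it is natural to ask which closed surfaces satisfy the same bound. In genus two the set
\[
\B=\{S\in\M_2:\lambda_1(S)>\tfrac14\}
\]
contains the Bolza surface \cite{Je}. Mondal \cite{M} proved that it is unbounded and disconnects $\M_2$. His proof shows that the nodal set of a small eigenfunction consists of one or three simple closed curves, that this type is locally constant, and that pinching produces both types. It uses the nodal theorems of Cheng and Courant, Otal's results on small eigenfunctions \cite{O}, the convergence of eigenfunctions on varying and on degenerating surfaces, and the connectedness of the thin part of $\M_2$.

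\subsection{Parity}
We keep Mondal's plan of distinguishing two kinds of pinching, but we tell them apart by a sign. The hyperelliptic involution \emph{preserves} the two sides of a separating geodesic, whereas it \emph{exchanges} the two pairs of pants bounded by three non-separating geodesics. So the first pinching gives a small even eigenvalue and the second a small odd one. Each is detected by a single test function, that of Buser \cite{B1}, and none of the results just listed is needed. The splitting into even and odd functions is familiar from other problems in genus two; see for instance \cite{JLNNP}.

\subsection{The number of small eigenvalues}
We also need to know that the two parities cannot be small together. This follows from the theorem $\lambda_{2g-2}>\frac14$ of Otal and Rosas \cite{OR}; Schmutz \cite{Sc} had earlier obtained $\lambda_2\ge\frac14$ in genus two. We do not assume these theorems, and give a direct proof of the case we need. The idea of combining a Borsuk--Ulam argument with the bound $\frac14$ on cyclic covers is due to S\'evennec \cite{Sev}, Otal and Otal--Rosas; see the survey \cite{BMM}. Their stratification of a sphere of functions by nodal topology is replaced here by one explicit odd map to $\mathbb R^2$.

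\section{Results}
For $S\in\M_2$ let $\lambda^+(S)$ and $\lambda^-(S)$ be the least positive eigenvalues having, respectively, an even and an odd eigenfunction under the hyperelliptic involution. Put
\[
\A^\pm=\{S\in\M_2:\lambda^\pm(S)\le\tfrac14\}.
\]
The following is the main theorem of \cite{M}, in a slightly more precise form.

\begin{thm}\label{main}
The set $\B$ disconnects $\M_2$ and is unbounded. In fact:

$(i)$ $\M_2\setminus\B$ is the disjoint union of the non-empty closed sets $\A^+$ and $\A^-$;

$(ii)$ for every $t\in(0,1)$, some surface in $\B$ has a closed geodesic of length $t$.
\end{thm}

\noindent\textbf{Sketch of the proof.} The sets $\A^\pm$ are closed because $\lambda^\pm$ are continuous, and they are disjoint by the Borsuk--Ulam theorem. The surfaces on which a given non-separating curve has length $t$ form a connected family. It meets both $\A^+$ and $\A^-$, so it must also meet $\B$.

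\medskip
The same argument gives the companion result of \cite{M}.

\begin{thm}\label{cusps}
If $(g,n)$ is $(2,0)$, $(1,2)$ or $(0,4)$, then $\mathcal C_{g,n}(\frac14)=\{S\in\M_{g,n}:\lambda_1(S)\ge\frac14\}$ disconnects $\M_{g,n}$. In the first two cases it is unbounded.
\end{thm}

\section{Preliminaries}
We collect here the hyperbolic geometry that we use. A general reference is \cite{B2}.

\subsection{Subsurfaces}\label{sub}
Subsurfaces are compact and connected, with smooth boundary. Let $F\subset S$ be a subsurface with $\chi(F)<0$ and with no boundary curve contractible in $S$. \emph{Straightening} its boundary gives an open set $F^*\subset S$, namely the projection of the interior of the convex hull of the limit set of $\pi_1(F)$. The frontier of $F^*$ consists of closed geodesics, its area is $2\pi|\chi(F)|$, and disjoint subsurfaces have disjoint straightenings. These standard facts come from the Gauss--Bonnet formula and the simultaneous isotopy of disjoint simple closed curves to their geodesics \cite[\S1.6 and Appendix]{B2}. (A curve around a puncture is pushed off into the cusp.)

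\begin{defn}
A subsurface $\Omega\subset S$ is \emph{large} if the image of $\pi_1(\Omega)$ in $\pi_1(S)$ is non-abelian.
\end{defn}

\subsection{The hyperelliptic involution}\label{inv}
On a surface of genus two fix disjoint simple closed curves $\alpha_1,\alpha_2,\alpha_3$ that cut it into two pairs of pants $P,P'$, each bordered by all three curves. At each point $S$ of the Teichm\"uller space $\T_2$ we take the $\alpha_i$ to be geodesics. Their lengths and twists are Fenchel--Nielsen coordinates $\T_2\cong\mathbb R_{>0}^3\times\mathbb R^3$.

Since $P$ and $P'$ have the same boundary lengths, there is an orientation preserving isometry $j:P\to P'$ taking each $\alpha_i$ to itself. The two pants induce opposite orientations on $\alpha_i$, so $j$ acts on this circle as a reflection $\rho_i$. Hence $j$ and $j^{-1}$ fit together into an isometric involution $J$ of $S$ which exchanges $P$ and $P'$ and has six fixed points. This is the \emph{hyperelliptic involution}. It is the only conformal involution of $S$ with six fixed points \cite[\S III.7]{FK}, so it does not depend on the marking.

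Call $u$ \emph{even} if $u\circ J=u$ and \emph{odd} if $u\circ J=-u$. As $J$ commutes with $\Delta$, we have $\lambda_1=\min(\lambda^+,\lambda^-)$. The variational principle gives
\begin{equation}\label{ray}
\lambda^\pm(S)=\inf_{u\circ J=\pm u}R(u),\qquad R(u)=\frac{\int_S|\nabla u|^2}{\min_{c\in\mathbb R}\int_S(u-c)^2},
\end{equation}
where $u$ ranges over non-constant Lipschitz functions.

\begin{lem}\label{cont}
The functions $\lambda^+$ and $\lambda^-$ are continuous on $\M_2$.
\end{lem}

\begin{proof}
The reflection $\rho_i$ exchanges the foot of a seam of $P$ (a common perpendicular of two boundary geodesics) with the foot of the corresponding seam of $P'$. The twist parameter measures the offset between these feet. So the fixed points of $\rho_i$, which lie midway between them, move continuously with the Fenchel--Nielsen coordinates.

For $\tilde S$ near $S$ in $\T_2$, the usual stretch map $P\to\tilde P$ has constant speed on each boundary geodesic and bi-Lipschitz constant near $1$ \cite[\S3.2]{B2}. Follow it by a small twist in a collar of each $\alpha_i$, so that the fixed points of $\rho_i$ go to those of $\tilde\rho_i$. The resulting map $\Phi$ satisfies $\Phi\rho_i=\tilde\rho_i\Phi$ on $\alpha_i$, so we may extend it over $P'$ by $\tilde J\Phi J$. We get a $K$-bi-Lipschitz map $\Phi:S\to\tilde S$ with $\Phi J=\tilde J\Phi$, where $K\to1$ as $\tilde S\to S$. Composition with $\Phi$ preserves parity and changes $R$ by a factor of at most $K^6$.
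\end{proof}

\section{Genus two: Proof of Theorem \ref{main}}
By \S\ref{inv}, the sets $\A^\pm$ are closed and their union is $\M_2\setminus\B$. We show first that they are disjoint.

\begin{prop}\label{disj}
No $S\in\M_2$ has both $\lambda^+(S)\le\frac14$ and $\lambda^-(S)\le\frac14$.
\end{prop}

The proof rests on two claims about a surface $S=\mathbb H/\Gamma\in\M_2$. The first is a form of McKean's inequality \cite{Mc}; compare \cite[Lemma 1]{O} and \cite{OR}.

\begin{claim}\label{hardy}
If $u\not\equiv0$ is Lipschitz and $\int_S|\nabla u|^2\le\frac14\int_Su^2$, then $u$ has no zero on some large subsurface.
\end{claim}

\begin{proof}
Suppose not, and let $U$ be a component of $\{u\ne0\}$. Any two loops in $U$ with a common base point lie in a subsurface of $U$, so they commute in $\Gamma$. The image of $\pi_1(U)$ is thus abelian, hence contained in the cyclic group of a hyperbolic element $A\in\Gamma$. So $U$ lifts to the cylinder $\mathbb H/\langle A\rangle$. In Fermi coordinates the cylinder has metric $dr^2+\cosh^2r\,ds^2$, and $X=\tanh r\,\partial_r$ satisfies
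\[
\dv X=1,\qquad |X|<1.
\]
Pulling back to each $U$, we obtain such a field $X$ on all of $\{u\neq0\}$.

For $\epsilon>0$ the function $w=\max(|u|-\epsilon,0)$ has compact support in $\{u\ne0\}$. The divergence theorem for $w^2X$ gives $\int w^2=-2\int w\langle X,\nabla w\rangle$. Letting $\epsilon\to0$,
\[
0<\int_Su^2\le2\int_{\{u\ne0\}}|X|\,|u|\,|\nabla u|<2\int_S|u|\,|\nabla u|\le2\,\|u\|_2\,\|\nabla u\|_2 .
\]
Hence $\|u\|_2<2\|\nabla u\|_2$, contrary to the hypothesis.
\end{proof}

\begin{claim}\label{two}
The large subsurfaces of $S$ can be divided into two families $\F_1,\F_2$ such that any two members of the same family intersect.
\end{claim}

\begin{proof}
Given a large $\Omega$, let $F$ be its union with those complementary components that are discs. No disc contains a large subsurface, so no boundary curve of $F$ is contractible. Also $\chi(F)<0$, since $\pi_1(F)$ is non-abelian. Thus $F^*$ is defined and has area at least $2\pi$. Fix a point $x\in S$ lying on none of the countably many closed geodesics. Put $\Omega$ in $\F_1$ if $x\in F^*$, and in $\F_2$ otherwise.

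Let $\Omega_1,\Omega_2$ be large and disjoint. Neither lies in a complementary disc of the other, so $F_1,F_2$ are disjoint, and therefore so are $F_1^*,F_2^*$. As $S$ has area $4\pi$, the closures of $F_1^*$ and $F_2^*$ cover $S$. The point $x$ is on neither frontier, so it lies in exactly one of $F_1^*,F_2^*$. Hence $\Omega_1$ and $\Omega_2$ are in different families.
\end{proof}

\begin{proof}[Proof of Proposition \ref{disj}]
Otherwise the constants, an even eigenfunction and an odd eigenfunction span a three-dimensional space $E$ on which $\int|\nabla u|^2\le\frac14\int u^2$. For $u\in E$ and $i=1,2$ set
\[
m_i(u)=\sup_{\Omega\in\F_i}\ \min_{\Omega}\ \max(u,0).
\]
This function is $1$-Lipschitz for the supremum norm, and $m_i(u)>0$ exactly when $u$ is positive on some member of $\F_i$. By Claim \ref{two}, $m_i(u)$ and $m_i(-u)$ are never both positive. By Claim \ref{hardy}, one of the four numbers $m_i(\pm u)$ is positive when $u\ne0$. So
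\[
u\longmapsto\bigl(m_1(u)-m_1(-u),\ m_2(u)-m_2(-u)\bigr)
\]
is a continuous odd map from the unit sphere of $E$ to $\mathbb R^2$ with no zero. The Borsuk--Ulam theorem says that no such map exists.
\end{proof}

Next we produce surfaces of each parity.

\begin{prop}\label{pinch}
Let $G$ be a union of disjoint simple closed geodesics, of total length at most $1$, which is the common boundary of two complementary regions $S_+,S_-$ of area $2\pi$. If $J$ preserves these regions then $\lambda^+(S)<\frac14$. If $J$ exchanges them then $\lambda^-(S)<\frac14$.
\end{prop}

\begin{proof}
Let $v=\pm\min(1,\operatorname{dist}(\cdot,G))$ on $S_\pm$. This $1$-Lipschitz function is even in the first case and odd in the second. The points of $S_\pm$ within distance $1$ of $G$ lie on perpendiculars to $G$ of length $1$, so they cover an area of at most $a=\int_0^1\cosh r\,dr<1.2$. On the rest of $S_\pm$ we have $v=\pm1$. Therefore $\int|\nabla v|^2\le2a$, while for every $c\in\mathbb R$
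\[
\int_S(v-c)^2\ge(2\pi-a)\bigl((1-c)^2+(1+c)^2\bigr)\ge2(2\pi-a).
\]
So $R(v)\le a/(2\pi-a)<1.2/4.8=\frac14$.
\end{proof}

Now fix $t\in(0,1)$ and let $V_t\subset\M_2$ be the image of $\{S\in\T_2:\ell(\alpha_1)=t\}$. In Fenchel--Nielsen coordinates the latter set is a copy of $\mathbb R^5$, so $V_t$ is connected.

\emph{$V_t$ meets $\A^-$.} Take $\ell(\alpha_2)=\ell(\alpha_3)=(1-t)/2$ and apply Proposition \ref{pinch} to $G=\alpha_1\cup\alpha_2\cup\alpha_3$.

\emph{$V_t$ meets $\A^+$.} Let $\gamma$ be an essential separating curve disjoint from $\alpha_1$ and $\alpha_2$. The coordinates of the pants decomposition $(\alpha_1,\alpha_2,\gamma)$ give a surface with $\ell(\alpha_1)=t$ and $\ell(\gamma)=1$. Distinct simple closed geodesics of length $1$ are disjoint, by the collar theorem \cite[Chapter 4]{B2}, and $S$ does not contain two disjoint separating ones. Hence $J(\gamma)=\gamma$. Since also $J(\alpha_1)=\alpha_1$, the involution preserves each side of $\gamma$. Apply Proposition \ref{pinch} to $G=\gamma$.

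In particular $\A^+$ and $\A^-$ are non-empty, which proves $(i)$. The connected set $V_t$ meets both of these disjoint closed sets, so their union does not contain it. Thus $V_t$ meets $\B$, which proves $(ii)$. The length of the shortest closed geodesic has a positive lower bound on each compact subset of $\M_2$, so $\B$ is unbounded. \qed

\subsection{Proof of Theorem \ref{cusps}}
We now use the sets $\mathcal U^\pm=\{\lambda^\pm<\frac14\}$. In type $(2,0)$ we have just seen that they are open and disjoint, that their union is the complement of $\mathcal C_{2,0}(\frac14)$, and that both meet every $V_t$. This settles that case. For the other two types, where the area is again $4\pi$, we check the same properties.

\emph{Openness.} Repeat the construction of \S\ref{inv} with $\alpha_3$ replaced by cusps in type $(1,2)$, and with $\alpha_2,\alpha_3$ replaced by cusps in type $(0,4)$. Arrange that $J$ exchanges the punctures $p_1,p_2$, and also $p_3,p_4$ if they are present. Again $J$ does not depend on the marking. On the filled-in torus it is $z\mapsto p_1+p_2-z$, and on the sphere it is the M\"obius map determined by its action on the punctures.

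Define $\lambda^\pm$ by \eqref{ray}, using Lipschitz functions that are constant near each puncture. These are dense in $H^1(S)$, so $\lambda_1=\min(\lambda^+,\lambda^-)$. The proof of Lemma \ref{cont} applies, with $\Phi$ an isometry near the punctures. Hence $\mathcal U^\pm$ are open, and their union is the complement of $\mathcal C_{g,n}(\frac14)$.

\emph{Disjointness.} If $S$ lies in both sets, choose an even and an odd function of this kind with mean zero and $R<\frac14$. These two functions and $1$ are mutually orthogonal, and so are their gradients. They span a three-dimensional space $E$ whose non-zero elements satisfy $\int|\nabla u|^2<\frac14\int u^2$.

Claim \ref{hardy} holds under this strict hypothesis, with two changes in its proof. If $A$ is parabolic, conjugate it to a translation and take $X=-y\,\partial_y$, which has $\dv X=|X|=1$. The support of $w^2X$ may enter the cusps, but this field is bounded, so its flux through short horocycles tends to zero. We obtain $\|u\|_2\le2\|\nabla u\|_2$, which is still a contradiction. Claim \ref{two} and the Borsuk--Ulam argument are unchanged.

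\emph{Pinching.} Proposition \ref{pinch} applied to the union of the $\alpha_i$ gives surfaces in $\mathcal U^-$. Next let $\gamma$ bound a disc containing $p_1,p_2$ and no other puncture, and let $\ell(\gamma)=1$. As before $J(\gamma)=\gamma$, and $J$ preserves the side containing $p_1,p_2$. This gives surfaces in $\mathcal U^+$. In type $(1,2)$ we can take $\gamma$ disjoint from $\alpha_1$, so both constructions can be made with $\ell(\alpha_1)=t$ for any $t\in(0,1)$. The connected family $\{\ell(\alpha_1)=t\}$ then meets $\mathcal C_{1,2}(\frac14)$, which is therefore unbounded. \qed

\end{document}
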